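\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\mm}{\mathrm{m}}
\newcommand{\bb}{\mathrm{b}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dtrum}{$\mathsf{d}$-trumpet}
\newcommand{\dcorn}{$\mathsf{d}$-cornet}

\begin{document}

\title[Blossoming bijection for bipartite maps via shortest paths]{Blossoming bijection for bipartite maps:\\ a short proof via shortest paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Albenque, M\'enard and Tokka proved that closing well-charged blossoming trees gives a bijection with bipartite plane maps when the charge is zero, and with the duals of trumpets and cornets otherwise. We give a short and self-contained proof, which treats all charges together and needs neither orientations nor a bound on the degrees.

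We show that the charge constraints express the non-negativity of certain edge lengths. The inverse bijection then consists in cutting the map along a shortest-path tree of its dual, and tightness is the absence of negative cycles.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Tutte's formula for planar maps with prescribed even degrees~\cite{Tutte} looks like a formula for trees. Schaeffer~\cite{Schaeffer} explained this by cutting edges of a map until only a tree with dangling half-edges is left, and Bouttier, Di Francesco and Guitter~\cite{BDG02} extended the method to arbitrary degrees.

Bipartite maps, counted by the degrees of their black and of their white vertices, form a richer model, which contains the Ising model on random maps solved by Kazakov~\cite{Kazakov}. Bousquet-M\'elou and Schaeffer~\cite{BMS} encoded them by the trees now called \emph{well-charged}. These are bicolored plane trees with opening stems at black vertices and closing stems at white vertices. The \emph{charge} of each subtree, that is, its number of closing stems minus its number of opening stems, obeys an inequality. The map is recovered by \emph{closure}: stems are paired around the tree like parentheses.

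The proof in~\cite{BMS} is recursive and concerns \emph{balanced} trees, whose root stays in the outer face. Albenque, M\'enard and Tokka~\cite[Theorems~2.5 and~2.18]{AMT} removed this restriction and allowed any total charge. They showed that well-charged trees of charge $0$ are in bijection with rooted bipartite maps with a marked face. They also showed that trees of non-zero charge are in bijection with \dtrum s and \dcorn s, which are rooted bipartite maps with a marked vertex whose edges form a minimal cut. These two bijections are the main results of~\cite{AMT}, and its enumerative and Ising applications are derived from them. The first has since been used by Tokka~\cite{Tokka} to study local limits.

The proof in~\cite{AMT} introduces a family of fractional orientations for each bound $d$ on the degrees. It relies on the existence and uniqueness of minimal orientations~\cite{Felsner,BF12} and on the opening theorem of Albenque and Poulalhon~\cite{AP}. An induction then identifies the resulting oriented trees with well-charged trees. Non-zero charges require two more families of orientations and the max-flow min-cut theorem.

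\smallskip

In this article, we prove both bijections in full (Theorems~\ref{theo:zero} and~\ref{theo:nonzero}) with none of these tools. We put real lengths on the edges, so that the lengths around each non-root vertex add up to its degree, perturbed by $\pm\eps$. Each spanning tree supports exactly one such system of lengths, and the tree is well-charged exactly when these lengths are non-negative. The sums around the vertices are unchanged if we subtract the increments of a function on the faces. Subtracting the increments of the dual distance from the outer face makes all lengths non-negative and leaves them supported on a tree. This is the tree we are looking for. Only elementary facts on planar duality, listed in Section~\ref{sub:maps}, are used without proof.

\smallskip

Several ingredients come from earlier work. Solving a planar flow problem by shortest paths in the dual, with negative cycles as the obstruction, is the method of Hassin~\cite{Hassin}, Miller and Naor~\cite{MN} and Khuller, Naor and Klein~\cite{KNK}. Our perturbation is the classical remedy for degeneracy in network programming, which underlies Cunningham's strongly feasible trees~\cite{Cunningham}. Erickson, Fox and Lkhamsuren~\cite{EFL} use a perturbation of this kind to single out leftmost shortest paths. The spanning trees that we consider are those with which K\'alm\'an and Murakami~\cite{KM} triangulate root polytopes, and our key proposition has a natural reading in their setting. Our contribution is to recognize the charge constraints and the tightness conditions as the two sides of one perturbed flow problem, and to draw a direct proof from this.

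Dual geodesics are also familiar in the bijective study of maps. They are used for mobiles~\cite{BDG04} and, in the undirected setting, for blossoming bijections (see for instance Do{\l}\k{e}ga and Lepoutre~\cite{DL}). In~\cite[Appendix~A]{AMT} they describe the minimal orientations, but play no part in the proof of the bijections. Albenque and Bouttier~\cite{AB}, who introduced trumpets and cornets, enumerate them by cutting along leftmost geodesics, which produces slices rather than trees. Finally, Bernardi and Fusy~\cite{BF20} recover the bijection of~\cite{BMS} from a general theory of oriented hypermaps, whose cycle-length constraints are of the same type as our Definition~\ref{def:adm}.

\medskip

\textbf{Outline.} Section~\ref{sec:prelim} fixes the terminology and describes the trees that close onto a given map. Section~\ref{sec:main} defines the perturbed lengths and proves the two bijections. Appendix~\ref{app}, on which the proofs do not depend, compares our construction with those of~\cite{AMT} and~\cite{KM}.

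\section{Preliminaries and conventions}\label{sec:prelim}

\subsection{Bipartite maps and their duals}\label{sub:maps}

\subsubsection{Maps}
By a \emph{map} we mean a finite connected graph, possibly with multiple edges, drawn without crossings on the sphere and taken up to orientation-preserving homeomorphism. All our maps, apart from dual maps, are \emph{bipartite} and \emph{rooted}: the vertices are properly colored in black and white, and one corner is distinguished. The vertex of this corner is denoted by $\rho$. A \emph{plane map} also has a marked face $f_0$, called the \emph{outer face}, which need not contain the root corner. The other faces are \emph{inner}. We identify a spanning tree with its set of edges.

\subsubsection{The directed dual}
Let $e$ be an edge of a map $\mm$. When $e$ is traversed from black to white, we write $e^-$ for the face on its left and $e^+$ for the face on its right. The \emph{dual} $\mm^\dagger$ has the faces of $\mm$ as vertices. For each $e$, it has an edge $e^\dagger$ that crosses $e$ and is directed from $e^-$ to $e^+$. Thus $e^\dagger$ has the white endpoint of $e$ on its left. We use the following standard facts.
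\begin{enumerate}
\item[(D1)] A set $T$ of edges is a spanning tree of $\mm$ if and only if $T^\dagger:=\{e^\dagger : e\notin T\}$ is a spanning tree of $\mm^\dagger$, directions being ignored.
\item[(D2)] A simple directed cycle of $\mm^\dagger$ separates the vertices of $\mm$ into two non-empty sets, and crosses exactly the edges between these sets. The white endpoints of these edges all lie in the same set, namely the one on the left of the cycle.
\item[(D3)] The duals of the edges incident to a given vertex of $\mm$ form a closed directed walk. In particular, since $\mm^\dagger$ is connected, it is strongly connected.
\end{enumerate}

A spanning tree $T$ of a plane map is \emph{outward} if the edges of $T^\dagger$ are directed away from $f_0$. By (D1), a set of dual edges equals $T^\dagger$ for some outward tree $T$ if and only if it has no directed cycle, exactly one edge entering each inner face, and no edge entering $f_0$.

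\subsection{Blossoming maps and closure}

\subsubsection{Definitions}
A \emph{blossoming map} is a plane map with some dangling half-edges, called \emph{stems}, in its outer face. In this article a stem is \emph{opening} if its vertex is black and \emph{closing} if its vertex is white. Stems delimit corners and count in the degree of their vertex, but they are not edges and are ignored in the dual. The \emph{charge} of a blossoming map is its number of closing stems minus its number of opening stems. A blossoming map with no inner face is a \emph{blossoming tree}.

Walk clockwise around a blossoming map, that is, with the outer face on the left. Suppose that the next stem after some opening stem is a closing stem. The corresponding \emph{local closure} joins the two stems into an edge $e$ that runs alongside this part of the walk. The outer face is then on the left of $e$, and $e^+$ is a new inner face containing no stem.

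A blossoming map is \emph{closed} if no local closure is possible or, equivalently, if all its stems are of the same kind. The \emph{closure} of a blossoming tree is the closed blossoming map reached by performing local closures for as long as possible. Their order is irrelevant, since the stems get paired as in a cyclic word of parentheses. The closure keeps the root corner, the charge, and the color and degree of every vertex.

\subsubsection{The trees that close onto a given map}
For a spanning tree $T$ of a blossoming map $\bb$, let $\bb_T$ be the blossoming tree obtained by cutting each edge outside $T$ into two stems. The next lemma is a form of a classical observation, see for instance~\cite[Section~2.2]{DS}.

\begin{lemm}\label{lem:closure}
Let $\bb$ be a closed blossoming map. The blossoming trees with closure $\bb$ are exactly the trees $\bb_T$, where $T$ is an outward spanning tree of $\bb$.
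\end{lemm}

\begin{proof}
A blossoming tree with closure $\bb$ equals $\bb_T$, where $T$ is its set of edges. The local closure that creates an edge $e\notin T$ also creates the inner face $e^+$, which is not modified afterwards. Every inner face arises once in this way. The face $e^-$ of $\bb$ is either $f_0$ or a face created after $e^+$, so $T^\dagger$ has no directed cycle. Hence $T$ is outward.

Conversely, let $T$ be outward. Cut the edges outside $T$ one at a time, by increasing depth of their duals in the tree $T^\dagger$ rooted at $f_0$. When the turn of $e$ comes, $e^-$ is part of the current outer face, while $e^+$ is still an inner face with no stem. Once $e$ is cut, the walk from the new opening stem to the new closing stem follows the boundary of $e^+$ and meets no other stem. So each cut is undone by a local closure. Since $\bb$ is closed, it is the closure of $\bb_T$.
\end{proof}

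\section{Perturbed lengths and blossoming bijections}\label{sec:main}

\subsection{Definition and basic properties of \texorpdfstring{$\eps$}{epsilon}-lengths}\label{sub:lengths}
Fix a blossoming map $\bb$ with vertex set $V$, and let $\eps:=1/|V|$. Set $s(v):=1$ if $v$ is white and $s(v):=-1$ if $v$ is black. \emph{The letter $X$ always denotes a non-empty subset of $V\setminus\{\rho\}$}, so that
\begin{equation}\label{eq:small}
0<\eps|X|<1.
\end{equation}
Let $\partial X$ be the set of edges with exactly one endpoint in $X$. It is non-empty because $\bb$ is connected. We split it into $\partial_\circ X$ and $\partial_\bullet X$, according to the color of the endpoint in $X$. We call $X$ \emph{white} if $\partial X=\partial_\circ X$, and \emph{black} if $\partial X=\partial_\bullet X$.

Let $c(X)$ be the number of closing stems minus the number of opening stems attached to $X$. The \emph{signed degree} of $X$ is the integer
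\begin{equation}\label{eq:sigma}
\sigma(X):=\sum_{v\in X}s(v)\deg(v)=c(X)+|\partial_\circ X|-|\partial_\bullet X|.
\end{equation}
The second equality holds because the two halves of an edge inside $X$ cancel.

\begin{defi}\label{def:adm}
The blossoming map $\bb$ is \emph{admissible} if $\sigma(X)>0$ for every white $X$, and $\sigma(X)\leq 0$ for every black $X$.
\end{defi}

\begin{defi}
An \emph{$\eps$-length} on $\bb$ is a real-valued function $x$ on the edges, of any sign, such that
\begin{equation}\label{eq:length}
\sum_{e\text{ incident to }v}x(e)=\deg(v)-\eps\, s(v)\qquad\text{for every vertex }v\neq\rho.
\end{equation}
\end{defi}

We record two consequences of~\eqref{eq:length}. First, multiply it by $s(v)$ and sum over $v\in X$. The edges inside $X$ cancel again, and we get
\begin{equation}\label{eq:cut}
\sum_{e\in\partial_\circ X}x(e)-\sum_{e\in\partial_\bullet X}x(e)=\sigma(X)-\eps|X|.
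\end{equation}
Second, if $x$ is an $\eps$-length and $h$ is any real function on the faces, then
\begin{equation}\label{eq:shift}
x^h(e):=x(e)+h(e^-)-h(e^+)
\end{equation}
is also an $\eps$-length. Indeed, by (D3), the added terms telescope around each vertex.

Now let $T$ be a spanning tree of $\bb$, rooted at $\rho$. For $v\neq\rho$, let $e_v$ be the edge joining $v$ to its parent, and let $T_v$ be the set formed by $v$ and its descendants. The \emph{charge} $c_T(v)$ of $v$ is the number of closing stems minus the number of opening stems attached to $T_v$ in the blossoming tree $\bb_T$.

\begin{lemm}\label{lem:tree}
There is a unique $\eps$-length $x_T$ that vanishes outside $T$. It is given by
\begin{equation}\label{eq:xT}
x_T(e_v)=
\begin{cases}
1+c_T(v)-\eps|T_v| & \text{if $v$ is white},\\
1-c_T(v)+\eps|T_v| & \text{if $v$ is black}.
\end{cases}
\end{equation}
In particular, $x_T$ vanishes on no edge of $T$.
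\end{lemm}

\begin{proof}
Equation~\eqref{eq:length} at $v$ determines $x_T(e_v)$ from the values on the edges joining $v$ to its children. Solving from the leaves to the root gives existence and uniqueness.

The only edge of $T$ leaving $T_v$ is $e_v$, so~\eqref{eq:cut} gives $s(v)\,x_T(e_v)=\sigma(T_v)-\eps|T_v|$. Cutting edges does not change degrees, so $\sigma(T_v)$ can be computed in $\bb_T$, where~\eqref{eq:sigma} gives $\sigma(T_v)=c_T(v)+s(v)$. This proves~\eqref{eq:xT}. By~\eqref{eq:small}, these values are not integers, hence are not zero.
\end{proof}

\subsection{Opening along shortest paths: the case of plane maps}

\subsubsection{Well-charged trees and the first bijection}
Following~\cite{BMS,AMT}, a blossoming tree is \emph{well-charged} if each non-root white vertex has charge at least $0$ and each non-root black vertex has charge at most $1$. For $k\in\mathbb Z$, we write $\mathcal T_k$ for the set of well-charged trees of total charge $k$.

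\begin{theo}[{\cite[Theorem~2.5]{AMT}}]\label{theo:zero}
The closure is a bijection from $\mathcal T_0$ onto the set of rooted bipartite plane maps. It preserves the color and the degree of every vertex, and in particular the color of the root.
\end{theo}

We deduce this theorem, and its analogue in non-zero charge, from a single statement.

\begin{prop}\label{prop:key}
A closed blossoming map is the closure of a well-charged tree if and only if it is admissible, and this tree is then unique.
\end{prop}

\subsubsection{Proofs}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Let $\bb$ be a closed blossoming map. Charges are integers, so~\eqref{eq:small} and~\eqref{eq:xT} show that, for every spanning tree $T$,
\begin{equation}\label{eq:dictionary}
\bb_T\text{ is well-charged}\quad\Longleftrightarrow\quad x_T\geq 0.
\end{equation}
By Lemma~\ref{lem:closure}, we must therefore prove that there is an outward tree $T$ with $x_T\geq0$ if and only if $\bb$ is admissible, and that there is at most one. We regard $x(e)$ as the length of the dual edge $e^\dagger$.

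\smallskip
\emph{Necessity.} Suppose that $x_T\geq0$. By~\eqref{eq:cut}, we have $\sigma(X)\geq\eps|X|>0$ if $X$ is white, and $\sigma(X)\leq\eps|X|<1$ if $X$ is black. Since $\sigma(X)$ is an integer, $\bb$ is admissible.

\smallskip
\emph{Existence.} Suppose that $\bb$ is admissible, and take any $\eps$-length $x$ (Lemma~\ref{lem:tree} provides one). Consider a simple directed cycle of $\bb^\dagger$, and let $X$ be the set of vertices that it separates from $\rho$. By (D2), the cycle crosses exactly the edges of $\partial X$, and $X$ is white or black. By~\eqref{eq:cut}, its length is $\sigma(X)-\eps|X|$ in the first case and $\eps|X|-\sigma(X)$ in the second. By admissibility and~\eqref{eq:small}, it is positive in both cases.

Since all directed cycles have positive length and $\bb^\dagger$ is strongly connected, there is a shortest directed walk from $f_0$ to each face $f$. Let $\ell(f)$ be its length. The triangle inequality $\ell(e^+)\leq\ell(e^-)+x(e)$ says that $x^\ell\geq0$.

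For each inner face $f$, select the last edge of a shortest walk to $f$. Then $x^\ell$ vanishes on the selected edges. They contain no directed cycle, because a directed cycle has the same positive length for $x^\ell$ as for $x$. So they form the set $T^\dagger$ for some outward tree $T$. The $\eps$-length $x^\ell$ vanishes outside $T$, and Lemma~\ref{lem:tree} gives $x_T=x^\ell\geq0$.

\smallskip
\emph{Uniqueness.} Let $T$ and $U$ be outward trees with $x_T\geq0$ and $x_U\geq0$. Let $h(f)$ be the $x_U$-length of the directed path from $f_0$ to $f$ in $T^\dagger$. Then $h(f_0)=0$ and $h\geq0$. By construction, the $\eps$-length $(x_U)^h$ vanishes outside $T$, so it equals $x_T$.

For $e\notin U$, this gives $h(e^-)-h(e^+)=x_T(e)\geq0$. Thus $h$ is non-increasing along the directed paths of $U^\dagger$. These lead from $f_0$ to every face, so $h\leq0$. Therefore $h=0$ and $x_T=x_U$. By Lemma~\ref{lem:tree}, the trees $T$ and $U$ are the supports of $x_T$ and $x_U$, hence $T=U$.
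\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:zero}]
A closed blossoming map of charge $0$ is the same thing as a plane map with no stem. In such a map, \eqref{eq:sigma} gives $\sigma(X)=|\partial X|>0$ if $X$ is white, and $\sigma(X)=-|\partial X|<0$ if $X$ is black. So every plane map is admissible, and Proposition~\ref{prop:key} applies.
\end{proof}

\begin{rema}
The role of $\eps$ is already visible on a square with black root $\rho$ and vertices $\rho,u,v,w$ in clockwise order. The two edges $\rho u$ and $vw$ have their duals directed from the outer face to the inner one, and unit lengths cannot decide between them. Here $\eps=\frac14$, and one $\eps$-length takes the values $0,\frac74,\frac12,\frac54$ on $\rho u,uv,vw,w\rho$. The shortest path thus crosses $\rho u$. Cutting $\rho u$ gives charge $1$ to each of $u,v,w$, and the tree is well-charged. Cutting $vw$ would give charge $-1$ to the white vertex $u$.
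\end{rema}

\subsection{Non-zero charge: the case of \texorpdfstring{\dtrum s and \dcorn s}{d-trumpets and d-cornets}}

\subsubsection{Tight maps and the second bijection}
We recall the definitions of~\cite{AMT}. Let $\mm$ be a map with a marked vertex $\tau\neq\rho$. A \emph{cut} is a partition $(R,S)$ of the vertices with $\rho\in R$ and $\tau\in S$. Its \emph{weight} is the number of edges between $R$ and $S$. The cut is \emph{black} (resp.\ \emph{white}) if the endpoints in $S$ of these edges are all black (resp.\ white). The \emph{trivial} cut, for which $S=\{\tau\}$, has the color of $\tau$ and weight $\deg(\tau)$.

\begin{defi}
The pair $(\mm,\tau)$ is a \emph{\dtrum} if $\tau$ is black and every black cut has weight at least $\deg(\tau)$. It is a \emph{\dcorn} if $\tau$ is white and every non-trivial white cut has weight greater than $\deg(\tau)$.
\end{defi}

Let $k\geq1$. A closed blossoming map of charge $k$ (resp.\ $-k$) has exactly $k$ stems, all closing (resp.\ opening). To \emph{complete} it, place a black (resp.\ white) vertex $\tau$ in the outer face and extend every stem into an edge ending at $\tau$. The \emph{complete closure} of a blossoming tree of non-zero charge is the completion of its closure.

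\begin{theo}[{\cite[Theorem~2.18]{AMT}}]\label{theo:nonzero}
For every $k\geq1$, the complete closure is a bijection from $\mathcal T_k$ onto the set of \dtrum s with $\deg(\tau)=k$, and from $\mathcal T_{-k}$ onto the set of \dcorn s with $\deg(\tau)=k$. It preserves the color and the degree of every vertex of the tree, and in particular the color of the root.
\end{theo}

\subsubsection{Proof of Theorem~\ref{theo:nonzero}}
Completion is a bijection from closed blossoming maps of charge $k$ (resp.\ $-k$) onto the pairs $(\mm,\tau)$ such that $\tau$ is black (resp.\ white) of degree $k$ and $\mm-\tau$ is connected. Its inverse erases $\tau$, keeps the far halves of its edges as stems, and marks the face that contained $\tau$.

Every \dtrum{} and every \dcorn{} with $\deg(\tau)=k$ is such a pair. Indeed, suppose that $\mm-\tau$ has a component $K$ that does not contain $\rho$. All the edges leaving $S=K\cup\{\tau\}$ are incident to $\tau$, and at least one edge at $\tau$ goes to $K$. So $S$ defines a cut with the color of $\tau$ and weight less than $k$, which is excluded.

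By Proposition~\ref{prop:key}, it remains to check that a closed blossoming map $\bb$ of charge $k$ (resp.\ $-k$) is admissible if and only if its completion $(\mm,\tau)$ is a \dtrum{} (resp.\ a \dcorn). We use the notation of Section~\ref{sub:lengths} for $\bb$. The non-trivial cuts of $(\mm,\tau)$ are given by the sets $S=X\cup\{\tau\}$. The edges leaving $S$ are those of $\partial X$, together with the $k-|c(X)|$ edges at $\tau$ that do not end in $X$. Hence this cut has the color of $\tau$ if and only if $X$ does, and its weight is
\[
w(X)=k+|\partial X|-|c(X)|.
\]
We now apply~\eqref{eq:sigma}.
\begin{itemize}
\item If $\tau$ is black, then $c(X)\geq0$. For white $X$, the inequality $\sigma(X)=c(X)+|\partial X|>0$ always holds. For black $X$, we have $\sigma(X)=c(X)-|\partial X|=k-w(X)$. So $\bb$ is admissible if and only if all black cuts have weight at least $k$.
\item If $\tau$ is white, then $c(X)\leq0$. For black $X$, the inequality $\sigma(X)=c(X)-|\partial X|\leq0$ always holds. For white $X$, we have $\sigma(X)=c(X)+|\partial X|=w(X)-k$. So $\bb$ is admissible if and only if all non-trivial white cuts have weight greater than $k$.
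\end{itemize}
This proves the theorem.\qed

\appendix

\section{Connection with \texorpdfstring{$\alpha_d$}{alpha-d}-orientations and root polytopes}\label{app}

\subsection{Orientations}
Let $\mm$ be a plane map with degrees at most $d$, and let $T$ be the spanning tree given by Theorem~\ref{theo:zero}. Replacing $\eps$ by $0$ in~\eqref{eq:xT} gives the integer $1+s(v)c_T(v)$ on $e_v$, and $0$ outside $T$. By~\cite[Lemma~2.13]{AMT}, these are the values that the minimal $\alpha_d$-orientation of $\mm$ takes on white half-edges. They are expressed in~\cite[Proposition~A.2]{AMT} as $1+\ell(e^-)-\ell(e^+)$, where $\ell$ is the dual distance from $f_0$ for unit lengths. This is the unperturbed form of our identity $x_T=x^\ell$.

Without the perturbation, these values may also vanish on some edges of $T$, and the tree is extracted in~\cite{AMT} by the opening theorem of~\cite{AP}. With the perturbation, the tree is the support of $x^\ell$.

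\subsection{Root polytopes}
Associate with each edge $e=uv$ of $\bb$ the vector $a_e=\mathbf 1_u+\mathbf 1_v$ of $\mathbb R^V$. The convex hull of these vectors is the \emph{root polytope} of $\bb$. K\'alm\'an and Murakami~\cite[Theorem~1.1]{KM} proved that the simplices spanned by the outward trees triangulate it.

The point $p=\sum_e x(e)\,a_e$ is the same for all $\eps$-lengths $x$. Indeed, its coordinates outside $\rho$ are fixed by~\eqref{eq:length}, and its black and white coordinates have the same sum. By~\eqref{eq:dictionary}, the tree $\bb_T$ is well-charged if and only if $p$ lies in the cone over the simplex of $T$. By Lemma~\ref{lem:tree}, it never lies on the relative boundary of such a cone. The well-charged tree of an admissible map is thus the unique maximal simplex of the K\'alm\'an--Murakami triangulation met by the ray through the perturbed degree vector $p$.

\end{document}
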